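\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The sector condition under killing]{The sector condition under killing and the Feynman-Kac formula on semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
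Let $X$ be the Markov process of a quasi-regular lower bounded semi-Dirichlet form. We prove that killing $X$ by an arbitrary exact multiplicative functional preserves the sector condition, and we identify the form of the subprocess by means of the bivariate Revuz measure. This removes the energy inequality assumed in the Feynman-Kac formula of Li and Ying. Their description of the domain can fail without that inequality, and we give one which is always valid. We also characterize the best sector constant. If $\kappa$ is the tangent of the sector angle of $X$, then the optimal bound for its subprocesses is the value $\Lambda(\kappa)$ of an extremal problem on the circle, and $\Lambda(\kappa)\leq \frac43\kappa+\frac1{\sqrt3}$ with both coefficients best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let us begin with the two notions in the title. The sector condition requires the antisymmetric part of the energy of a Markov process to be controlled by the symmetric part. It is this condition which attaches a closed form to the process. A decreasing multiplicative functional (MF in abbreviation) $M$ of a process $X$ produces a subprocess $X^M$, and by the Feynman-Kac formula we mean, as in \cite{Y1} and \cite{LY}, a description of the form of $X^M$. A discontinuous $M$ suppresses jumps, possibly in one direction only, so it is not clear beforehand that $X^M$ has a form at all.

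For Dirichlet forms, symmetric or not, the problem was solved by Ying \cite{Y1}, \cite{Y2}. For a recent and more general treatment refer to \cite{LY2}, and for an analytic counterpart to \cite{ACD}. The answer is expressed by the bivariate Revuz measure $\nu_M$ of $M$, which goes back to Sharpe \cite{S1}. In that setting the reference measure is excessive, whereas for a semi-Dirichlet form $(\cE,\cF)$ it need not be. For the part processes and the continuous MF's of semi-Dirichlet forms refer to \cite{F} and \cite{O}.

General MF's of semi-Dirichlet forms were studied by Li and Ying in \cite{LY}, which is our starting point. They constructed $\nu_M$ and assumed that
\begin{equation}\label{OLDH}
\cE_{\lambda_0}(u,u)\geq c\int (u(x)-u(y))^2\nu_M(dxdy),\quad u\in\cF,
\end{equation}
for some $\lambda_0\geq0$ and $c>1/4$. Under this assumption they proved (Theorems 4.4, 4.6 and 4.7 of \cite{LY}) that $X^M$ satisfies the sector condition and that its form is $\cE(u,v)+\nu_M(u\otimes v)$ on the domain
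\begin{equation}\label{OLDD}
\cF_{E_M}\cap L^2(\nu_M^1+\nu_M^2).
\end{equation}
Here $(u\otimes v)(x,y):=u(x)v(y)$, $\nu^1_M$ and $\nu^2_M$ are the marginals of $\nu_M$, $E_M$ is the state space of $X^M$, and $\cF_{E_M}$ consists of the functions in $\cF$ which vanish q.e.\ off $E_M$. The abstract of \cite{LY} announces the sector condition for every exact MF, but the theorems there require \eqref{OLDH}, which is verified for certain jump processes and diffusions with jumps.

Our purpose is to prove the statement with no assumption on $M$. We shall show in Theorem~\ref{MAIN} that $X^M$ always satisfies the sector condition and that its form is always
\begin{equation}\label{FK}
\begin{aligned}
\cF^M&=\{u\in\cF_{E_M}:\nu_M(|u|\otimes|u|)<\infty\},\\
\cE^M(u,v)&=\cE(u,v)+\nu_M(u\otimes v),\quad u,v\in\cF^M.
\end{aligned}
\end{equation}
The change of domain is necessary: in Example~\ref{COUNTER} the space \eqref{OLDD} is $\{0\}$ while $\cF^M$ is the whole of $L^2$. We shall also find the best bound $\Lambda(\kappa)$ for the tangent of the sector angle of $X^M$ in terms of the corresponding quantity $\kappa$ of $X$. It is the value of an extremal problem for measures on the circle, and
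\[
\Lambda(0)=\tfrac1{\sqrt3},\qquad \tfrac43\kappa\leq\Lambda(\kappa)\leq\tfrac43\kappa+\tfrac1{\sqrt3},\qquad \Lambda(\kappa)=\tfrac43\kappa+\tfrac1{12}\kappa^{-1/3}+O(\kappa^{-1})
\]
as $\kappa\to\infty$. We do not obtain a closed formula for $\Lambda(\kappa)$ when $\kappa>0$.

The assertion on the sector condition is a special case of a theorem on dominated semigroups. The domination criteria of Ouhabaz \cite{Ou} and of Manavi, Vogt and Voigt \cite{MVV} assume that both semigroups come from forms, which is what we have to prove. The closest result known to us is that of Gl\"uck \cite{G}: a positive semigroup dominated by an analytic one is analytic. Analyticity is weaker than the sector condition and does not provide a form. Our proof tests the dominating form on all the functions $|f|(f/|f|)^n$, $n\in\mathbb Z$. These functions are familiar from the cyclicity of the peripheral spectrum in Perron-Frobenius theory, see Chapter V of \cite{Sch}, and that theory also underlies \cite{G}.

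Our notation for Markov processes follows \cite{BG} and \cite{S2}. Let $E$ be a metrizable Lusin space, $m$ a $\sigma$-finite measure on $E$, and $(\cdot,\cdot)$ the inner product of $L^2(E,m)$. Let $X$ be a right process on $E$ with lifetime $\zeta$, semigroup $(P_t)$ and resolvent $(U^\beta)$. The only hypothesis of the paper is the basic setting of \cite{LY}.

\begin{hypothesis}\label{HYP}
The process $X$ is properly associated with a quasi-regular lower bounded semi-Dirichlet form $(\cE,\cF)$ on $L^2(E,m)$ with parameter $\alpha_0\geq0$.
\end{hypothesis}

As in \cite{F} and \cite{LY}, the generator $L$ acts on the second argument, i.e.\ $\cE(u,v)=(u,-Lv)$, and $\cE_\gamma:=\cE+\gamma(\cdot,\cdot)$. The terminology and the standard facts that we use, labelled (F1)--(F5), are collected in Appendix~\ref{FACTS}.

In \S\ref{DOM} we prove that the sector condition is inherited under domination. In \S\ref{REV} we derive a Revuz formula for the subprocess, working directly with its co-resolvent. The Feynman-Kac formula is proved in \S\ref{FKF}, where we also decide when \eqref{OLDD} is the right domain and give the examples. The estimates of $\Lambda$ are elementary and are postponed to Appendix~\ref{EST}.

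\section{Domination and the sector condition}\label{DOM}

In this section $(E,m)$ may be any $\sigma$-finite measure space. Operators and forms act on real functions and are extended linearly, respectively bilinearly, to complex ones. For $\kappa\geq0$ put
\[
\Sigma_\kappa:=\{a+ib:a\geq0,\ |b|\leq\kappa a\}.
\]
A bilinear form $\cA$ is called \emph{$\kappa$-sectorial} if $\cA(\bar f,f)\in\Sigma_\kappa$ for all $f=u+iv$ with $u,v$ in its domain. This says that the symmetric part of $\cA$ is non-negative and that, relative to it, the antisymmetric part is given by a skew-adjoint operator $C$ with $\|C\|\leq\kappa$. Since $\|I+C\|^2=1+\|C\|^2$, it is the usual sector condition
\[
|\cA(u,v)|\leq K\cA(u,u)^{1/2}\cA(v,v)^{1/2}
\]
with $K=\sqrt{1+\kappa^2}$.

Let $\T:=\mathbb R/2\pi\mathbb Z$, and write $\hat w(n):=\int e^{ins}w(ds)$ for a finite measure $w$ on $\T$.

\begin{definition}\label{DEFL}
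Let $\cP_\kappa$ be the set of finite positive measures $w$ on $\T$ such that $1-\hat w(n)\in\Sigma_\kappa$ for all $n\in\mathbb Z$. We denote by $\Lambda(\kappa)$ the least $\lambda\geq0$ such that
\[
1-\widehat{w'}(1)\in\Sigma_\lambda\quad\text{whenever }0\leq w'\leq w\in\cP_\kappa .
\]
\end{definition}

Note that every $w\in\cP_\kappa$ satisfies
\begin{equation}\label{PK}
w(\T)\leq1,\qquad \int(\kappa\cos ns\pm\sin ns)\,w(ds)\leq\kappa,\quad n\geq1,
\end{equation}
and that for $\lambda>0$ the relation $1-\widehat{w'}(1)\in\Sigma_\lambda$ means
\begin{equation}\label{GOAL}
\int(\lambda\cos s\pm\sin s)\,w'(ds)\leq\lambda .
\end{equation}
The first lemma shows that $\Lambda(\kappa)$ is finite.

\begin{lemma}\label{FIN}
Let $w\in\cP_\kappa$ and let $w'$ be a real signed measure with $|w'|\leq w$. Then \eqref{GOAL} holds with $\lambda=\kappa+\sqrt{1+\kappa^2}$.
\end{lemma}
\begin{proof}
Put $z(s):=\lambda\cos s\pm\sin s$. Since $\lambda^2-1=2\kappa\lambda$, we have
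\[
z(s)^2=\tfrac12(1+\lambda^2)+\lambda(\kappa\cos2s\pm\sin2s).
\]
Hence \eqref{PK} gives $\int z^2dw\leq\frac12(1+\lambda^2)+\kappa\lambda=\lambda^2$. By the Cauchy-Schwarz inequality, $\int z\,dw'\leq\int|z|\,dw\leq\lambda$.
\end{proof}

The next lemma transfers the problem from $E$ to the circle. For a related reduction of numerical range estimates to small model spaces, refer to \cite{HKV}.

\begin{lemma}\label{TRANS}
Let $A,B$ be bounded operators on $L^2(E,m)$ with $0\leq Bf\leq Af$ for all $f\geq0$. If the form $(u,v-Av)$ is $\kappa$-sectorial, then the form $(u,v-Bv)$ is $\Lambda(\kappa)$-sectorial.
\end{lemma}
\begin{proof}
It suffices to show that $1-(\bar f,Bf)\in\Sigma_{\Lambda(\kappa)}$ for every complex simple function $f$ of norm one. Write $f=\sum_je^{is_j}f_j$, where the $f_j$ are non-negative and $f_jf_k=0$ for $j\neq k$. Define
\[
w:=\sum_{j,k}(f_j,Af_k)\,\delta_{s_k-s_j},\qquad w':=\sum_{j,k}(f_j,Bf_k)\,\delta_{s_k-s_j}.
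\]
Then $0\leq w'\leq w$ and $\widehat{w'}(1)=(\bar f,Bf)$. For each $n\in\mathbb Z$ the function $g=\sum_je^{ins_j}f_j$ has norm one, so that $1-\hat w(n)=(\bar g,g-Ag)\in\Sigma_\kappa$. Thus $w\in\cP_\kappa$, and Definition~\ref{DEFL} applies.
\end{proof}

We can now prove the main result of this section. Once the form $\cE'$ is known to exist, assertion (3) is the ideal property of \cite{Ou} and \cite{MVV}.

\begin{theorem}\label{DOMT}
Let $(\cE,\cF)$ be a closed form on $L^2(E,m)$ with parameter $\alpha_0$ whose semigroup $(T_t)$ is positivity preserving. Let $D\subset E$ be measurable and let $(S_t)$ be a strongly continuous semigroup on $L^2(D,m)$ with $0\leq S_tf\leq T_tf$ for all non-negative $f\in L^2(D,m)$. Then $(S_t)$ is the semigroup of a closed form $(\cE',\cF')$ with parameter $\alpha_0$, and the following hold for every $\gamma\geq\alpha_0$.
\begin{itemize}
\item[(1)] If $\cE_\gamma$ is $\kappa$-sectorial, then $\cE'_\gamma$ is $\Lambda(\kappa)$-sectorial.
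\item[(2)] $\cF'\subset\cF$ and $\cE_\gamma(u,u)\leq2\cE'_\gamma(u,u)$ for $u\in\cF'$.
\item[(3)] If $u\in\cF'$, $v\in\cF$ and $0\leq v\leq u$, then $v\in\cF'$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $|S_tf|\leq T_t|f|$, we have $\|S_t\|\leq e^{\alpha_0t}$. Let $L'$ be the generator of $(S_t)$, and let $(G_\beta)$ and $(G'_\beta)$ be the resolvents of $(T_t)$ and $(S_t)$. For $\gamma\geq\alpha_0$ and $\beta>0$ put
\[
Af:=\beta G_{\gamma+\beta}f,\qquad Bf:=\beta G'_{\gamma+\beta}(1_Df).
\]
These are contractions, and $0\leq Bf\leq Af$ for $f\geq0$.

Assume that $\cE_\gamma$ is $\kappa$-sectorial. For complex $f$ and $g:=Af$ we have
\[
(\bar f,f-Af)=\|f-g\|_{L^2}^2+(\bar g,f-g)=\|f-g\|_{L^2}^2+\beta^{-1}\cE_\gamma(\bar g,g)\in\Sigma_\kappa .
\]
By Lemma~\ref{TRANS}, $\beta(\bar f,f-Bf)\in\Sigma_{\Lambda(\kappa)}$. Taking $f\in D(L')$ and letting $\beta\to\infty$, we see that the form $(u,(\gamma-L')v)$ is $\Lambda(\kappa)$-sectorial on $D(L')$. The assumption holds with some $\kappa$ for $\gamma=\alpha_0+1$. Hence (F1) provides the closed form $(\cE',\cF')$, and (1) follows since $D(L')$ is dense in $\cF'$.

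For real $u$ we have
\[
\begin{aligned}
(u,Bu)&\leq(u^+,Au^+)+(u^-,Au^-)\\
&=\tfrac12(u,Au)+\tfrac12(|u|,A|u|)\leq\tfrac12(u,Au)+\tfrac12(u,u).
\end{aligned}
\]
In other words $(u,u-Au)\leq2(u,u-Bu)$. If $0\leq v\leq u$, then
\[
(v,v-Bv)\leq(v,v-Av)+(u,(A-B)u)\leq(v,v-Av)+(u,u-Bu).
\]
Multiplying these two inequalities by $\beta$ and using (F1), we obtain (2) and (3).
\end{proof}

\begin{remark}
Suppose only that $(S_t)$ is real and $|S_tf|\leq T_t|f|$. Then in the proof of Lemma~\ref{TRANS} the measure $w'$ is real with $|w'|\leq w$. By Lemma~\ref{FIN}, the existence of $\cE'$ and assertion (1) remain true with $\kappa+\sqrt{1+\kappa^2}$ in place of $\Lambda(\kappa)$. In particular $(S_t)$ is analytic. This answers the question in Remark~6 of \cite{G} in the special case where the dominating semigroup comes from a closed form on $L^2$.
\end{remark}

The size of $\Lambda$ is described by the following theorem, which is proved in Appendix~\ref{EST}. Nothing in \S\ref{REV} or in the proof of \eqref{FK} depends on it.

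\begin{theorem}\label{LAM}
It holds that $\Lambda(0)=1/\sqrt3$ and
\begin{equation}\label{AFF}
\tfrac43\kappa\leq\Lambda(\kappa)\leq\tfrac43\kappa+\tfrac1{\sqrt3},\quad\kappa\geq0 .
\end{equation}
In particular neither coefficient in the upper bound can be decreased. Moreover
\begin{equation}\label{ASY}
\Lambda(\kappa)=\tfrac43\kappa+\tfrac1{12}\kappa^{-1/3}+O(\kappa^{-1}),\quad\kappa\to\infty .
\end{equation}
\end{theorem}

\section{Bivariate Revuz measure}\label{REV}

From now on Hypothesis~\ref{HYP} is in force and $M$ is an exact MF of $X$, see (F5). The semigroup and resolvent of $X^M$ are denoted by $(Q_t)$ and $(V^\beta)$. Functions on $E_M$ are extended by zero, and elements of $\cF$ are represented by their quasi-continuous (q.c.) versions. We fix $\alpha>\alpha_0$, put $\|u\|_\alpha:=\cE_\alpha(u,u)^{1/2}$, and choose $K$ with $|\cE_\alpha(u,v)|\leq K\|u\|_\alpha\|v\|_\alpha$.

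\subsection{The form of the subprocess}

Let $f=U^\alpha g$ with $g\in L^2(E,m)$ bounded. Then $Q_t(1_{E_M}f)=Q_tf\to1_{E_M}f$ pointwise and boundedly as $t\downarrow0$. Such $f$ are dense and $\|Q_t\|\leq e^{\alpha_0t}$. Hence $(Q_t)$ is weakly, and therefore strongly, continuous on $L^2(E_M,m)$; this is Lemma~4.1 of \cite{LY}.

By Theorem~\ref{DOMT}, $(Q_t)$ is the semigroup of a closed form, which we denote by $(\cE^M,\cF^M)$, and $\cF^M$ is continuously embedded in $\cF$. Our task is to identify this form. Let $(\hat V^\beta)$ be its co-resolvent. Fix a Borel function $g_0\in L^2(E,m)$ with $0<g_0\leq1$ and put
\[
\phi:=V^\alpha g_0,\qquad\hat\phi:=\hat V^\alpha g_0,\qquad h:=U^\alpha g_0,\qquad\hat h:=\hat G_\alpha g_0 .
\]
Clearly $\{\phi>0\}=E_M$ and $h>0$ everywhere.

\begin{lemma}\label{POS}
The function $V^\beta f$ is q.c.\ for $\beta>\alpha_0$ and bounded $f\in L^2(E,m)$. Moreover $\cF^M\subset\cF_{E_M}$, $\hat\phi>0$ q.e.\ on $E_M$, and $\hat h>0$ q.e.
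\end{lemma}
\begin{proof}
The function $V^\beta f$ is finely continuous by (F5) and is a version of an element of $\cF^M\subset\cF$. So it is q.c.\ by (F4). These functions vanish off $E_M$ and are dense in $\cF^M$. Hence $\cF^M\subset\cF_{E_M}$ by (F3).

If $|f|\leq Cg_0$ for some constant $C$, then $\hat V^\alpha f$ vanishes q.e.\ on $\{\hat\phi=0\}$. Such functions $\hat V^\alpha f$ are also dense in $\cF^M$. Thus every element of $\cF^M$, and in particular $\phi$, vanishes q.e.\ on $\{\hat\phi=0\}$. This proves that $\hat\phi>0$ q.e.\ on $E_M$. The case $M=1_{[0,\zeta)}$ gives $\hat h>0$ q.e.
\end{proof}

\begin{lemma}\label{EXT}
Let $\cH$ be $\cF$ or $\cF^M$, let $\ell$ be a bounded linear functional on $\cH$, and let $\eta$ be a positive measure on $E$ charging no exceptional set. Assume that every non-negative $u\in\cH$ is the limit in $\cH$ of non-negative functions $u_n$ with $\eta(u_n)=\ell(u_n)$. Then $\cH\subset L^1(\eta)$ and $\eta=\ell$ on $\cH$.
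\end{lemma}
\begin{proof}
A subsequence of $\{u_n\}$ converges q.e., so Fatou's lemma gives $\eta(u)\leq\ell(u)$ for $u\geq0$. By (F2), $\eta(|u|)\leq\ell(|u|)\leq\|\ell\|\,\|u\|_{\cH}$ for all $u\in\cH$. Thus $\eta$ is a bounded functional on $\cH$, and it agrees with $\ell$ on a set whose linear span is dense.
\end{proof}

The following lemma allows us to ignore the left limits which lie outside $E_M$. The argument is the one used for part processes in \S3.1 of \cite{LY2}.

\begin{lemma}\label{LEFT}
The random measure $d(-M_s)$ does not charge the set
\[
\{s\in(0,\zeta):X_{s-}\notin E_M,\ X_s\in E_M\},\quad P^m\text{-a.s.}
\]
\end{lemma}
\begin{proof}
Let $\tau_n:=\inf\{t\geq0:\phi(X_t)<1/n\}$ and $\tau:=\lim_n\tau_n$. On $\{\tau<\zeta\}$ we have $\phi(X_{\tau_n})\leq1/n$ by right continuity, and $X_{\tau_n}\to X_\tau$ by quasi-left-continuity. Since $\phi$ is q.c., (F4) gives $\phi(X_\tau)=0$. Thus $X_\tau\notin E_M$ and $M_\tau=0$ there, by (F5).

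Now let $s$ belong to the set in question. Then $\phi(X_r)\to\phi(X_{s-})=0$ as $r\uparrow s$, so $\tau\leq s$. Since $X_s\in E_M$, in fact $\tau<s$. But $M$ vanishes on $[\tau,\infty)$.
\end{proof}

\subsection{A Revuz formula}

For a non-negative Borel function $F$ on $E\times E$ and $0<t\leq\infty$ define, for $m$-a.e.\ $x$,
\[
\cU_tF(x):=E^x\int_{(0,t]\cap(0,\zeta)}e^{-\alpha s}F(X_{s-},X_s)\,d(-M_s),\qquad\cU F:=\cU_\infty F .
\]
These functions vanish off $E_M$. The Markov property and Dynkin's formula in (F5) give
\begin{align}
\cU F&=\cU_tF+e^{-\alpha t}Q_t\cU F,\label{MP}\\
U^\alpha g-V^\alpha g&=\cU(1\otimes U^\alpha g)\quad\text{on }E_M,\quad g\geq0.\label{DYN}
\end{align}
The \emph{bivariate Revuz measure} of $M$ is the positive measure $\nu_M$ on $E\times E$ which charges neither $N\times E$ nor $E\times N$ for exceptional $N$, and satisfies
\begin{equation}\label{NU}
\int\hat h(x)F(x,y)\,\nu_M(dxdy)=\lim_{t\downarrow0}\frac1t(\hat h,\cU_tF),\quad F\geq0.
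\end{equation}
It exists by Theorem~3.2 of \cite{LY}, where it is denoted by $\nu_{\bar M}$; the discount factor in $\cU_t$ does not affect the limit. The same measure is obtained from any strictly positive coexcessive function, but we only need \eqref{NU} for our fixed $\hat h$.

The first step of the next proof is the Riemann sum argument from the proof of that theorem.

\begin{proposition}\label{REVF}
For non-negative $f\in L^2(E_M,m)$ and non-negative Borel $F$ vanishing off $E_M\times E$,
\begin{equation}\label{RF}
(f,\cU F)=\int\hat V^\alpha f(x)F(x,y)\,\nu_M(dxdy).
\end{equation}
\end{proposition}
\begin{proof}
First we claim that for every q.c.\ function $g\geq0$ and every Borel $F\geq0$,
\begin{equation}\label{INF}
\int g(x)F(x,y)\,\nu_M(dxdy)\leq\liminf_{\delta\downarrow0}\frac1\delta(g,\cU_\delta F).
\end{equation}
Put $k:=g/\hat h$, which is q.c. For $s\in(j\delta,(j+1)\delta]$ put $s_\delta:=j\delta$. By (F4), $k(X_{s_\delta})\to k(X_{s-})$ as $\delta\downarrow0$ for all $s\in(0,\zeta)$, $P^m$-a.s. Also $(\hat h,e^{-\alpha r}Q_rz)\leq(\hat h,z)$ for $z\geq0$, because $Q_r\leq P_r$ and $\hat h$ is $\alpha$-coexcessive. Fatou's lemma and the Markov property now yield, for $t>0$,
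\[
\begin{aligned}
\big(\hat h,\cU_t((k\otimes1)F)\big)&\leq\liminf_{\delta\downarrow0}\sum_{0\leq j<t/\delta}\big(\hat h,e^{-\alpha j\delta}Q_{j\delta}(k\,\cU_\delta F)\big)\\
&\leq t\liminf_{\delta\downarrow0}\frac1\delta(g,\cU_\delta F).
\end{aligned}
\]
Dividing by $t$, letting $t\downarrow0$ and using \eqref{NU}, we obtain \eqref{INF}.

Secondly, whenever $\cU F\in L^2(E,m)$, it follows from \eqref{MP} that
\begin{equation}\label{LIM}
\frac1\delta(\hat V^\alpha f,\cU_\delta F)=\frac1\delta\int_0^\delta e^{-\alpha s}(f,Q_s\cU F)\,ds\longrightarrow(f,\cU F),\quad\delta\downarrow0.
\end{equation}
By \eqref{DYN}, $\cU(1\otimes h)\leq h$. Hence \eqref{INF} and \eqref{LIM} give $\nu_M(\hat\phi\otimes h)\leq(g_0,h)<\infty$.

Finally let $f$ and $F$ be as in the statement, and put
\[
f_n:=f\wedge ng_0,\qquad F_n(x,y):=1_{\{\hat h\leq n\hat\phi\}}(x)\big(F(x,y)\wedge nh(y)\big).
\]
Then $\cU F_n\leq nh\in L^2(E,m)$, the function $g:=\hat V^\alpha f_n$ satisfies $0\leq g\leq n\hat h$, and
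\[
\int\hat h(x)F_n(x,y)\,\nu_M(dxdy)\leq n^2\nu_M(\hat\phi\otimes h)<\infty .
\]
Apply \eqref{INF} with $F_n$ to both $g$ and $n\hat h-g$. By \eqref{NU}, the sum of the two quotients on the right converges to the sum of the two left sides, which is finite. So both inequalities are equalities, and \eqref{LIM} gives \eqref{RF} for $f_n$ and $F_n$. Now $\hat V^\alpha f_n\uparrow\hat V^\alpha f$ q.e., and by Lemma~\ref{POS}, $F_n\uparrow F$ off $N\times E$ for some exceptional $N$. Monotone convergence gives \eqref{RF}.
\end{proof}

\begin{proposition}\label{KEY}
Let $\beta>\alpha_0$, $f\in L^2(E_M,m)$ and $u=\hat V^\beta f$. Then for every $v\in\cF_{E_M}$ the function $u\otimes v$ is $\nu_M$-integrable and
\begin{equation}\label{ID}
(f,v)=\cE_\beta(u,v)+\nu_M(u\otimes v).
\end{equation}
\end{proposition}
\begin{proof}
Since $u=\hat V^\alpha(f+(\alpha-\beta)u)$, we may assume that $\beta=\alpha$, and then that $f\geq0$. Consider on $\cF$ the functional $\ell$ and the measure $\eta$ given by
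\[
\ell(v):=(f,v)-\cE_\alpha(u,v),\qquad\eta(v):=(f,\cU(1\otimes v)).
\]
If $v=U^\alpha g$ with $g\in L^2(E,m)$, then $\cE_\alpha(u,v)=(u,g)=(f,V^\alpha g)$. Applying \eqref{DYN} to $g^\pm$, we get $\ell(v)=\eta(v)$. Every non-negative $v\in\cF$ is the limit of the non-negative functions $nU^{\alpha+n}v$, which are of this form. Hence $\ell=\eta$ on $\cF$ by Lemma~\ref{EXT}.

If $v\in\cF_{E_M}$ is non-negative, Lemma~\ref{LEFT} and Proposition~\ref{REVF} give
\[
\eta(v)=(f,\cU(1_{E_M}\otimes v))=\nu_M(u\otimes v).
\]
The general case follows by writing $v=v^+-v^-$.
\end{proof}

\section{Feynman-Kac formula}\label{FKF}

We keep the notation of \S\ref{REV}. The second assertion of the following lemma will take the place of the assumption \eqref{OLDH}.

\begin{lemma}\label{OFF}
\begin{itemize}
\item[(1)] If $u,v\in\cF^M$, then $u\otimes v$ is $\nu_M$-integrable and $\cE^M(u,v)=\cE(u,v)+\nu_M(u\otimes v)$.
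\item[(2)] If $u\in\cF^M$ and $v\in\cF_{E_M}$ are non-negative and $uv=0$, then
\[
\nu_M(u\otimes v)\leq-\cE_\alpha(u,v).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For non-negative $u\in\cF^M$ put $u_n:=n\hat V^{\alpha+n}u\geq0$. Then $u_n\to u$ in $\cF^M$, and hence in $\cF$. By \eqref{ID},
\begin{equation}\label{UN}
\cE_\alpha(u_n,v)+\nu_M(u_n\otimes v)=n(u-u_n,v),\quad v\in\cF_{E_M}.
\end{equation}
If $v\in\cF^M$ is non-negative, the right side equals $\cE^M_\alpha(u_n,v)$. So Lemma~\ref{EXT} applies on $\cF^M$ to the measure $\nu_M(\,\cdot\otimes v)$ and the functional $\cE^M(\cdot,v)-\cE(\cdot,v)$. This proves (1). In the situation of (2) the right side of \eqref{UN} is $-n(u_n,v)\leq0$, and we apply Fatou's lemma along a subsequence which converges q.e.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{MAIN}
Let $X$ satisfy Hypothesis~\ref{HYP} and let $M$ be any exact MF of $X$. Then $X^M$ satisfies the sector condition. It is properly associated with a quasi-regular lower bounded semi-Dirichlet form on $L^2(E_M,m)$ with parameter $\alpha_0$, namely
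\[
\begin{aligned}
\cF^M&=\{u\in\cF_{E_M}:\nu_M(|u|\otimes|u|)<\infty\},\\
\cE^M(u,v)&=\cE(u,v)+\nu_M(u\otimes v),\quad u,v\in\cF^M,
\end{aligned}
\]
where the last integral converges absolutely. For every $\gamma\geq\alpha_0$ we have
\begin{equation}\label{TWO}
\cE_\gamma(u,u)\leq2\cE^M_\gamma(u,u),\quad u\in\cF^M,
\end{equation}
and if $\cE_\gamma$ is $\kappa$-sectorial, then $\cE_\gamma^M$ is $\Lambda(\kappa)$-sectorial. The constants $2$ and $\Lambda(\kappa)$ are best possible.
\end{theorem}
\begin{proof}
The existence of the closed form and the two estimates come from Theorem~\ref{DOMT}. Their optimality is shown in Example~\ref{SHARP}. The form has the semi-Dirichlet property since $(Q_t)$ is sub-Markovian. Lemmas~\ref{POS} and \ref{OFF}(1) give the formula for $\cE^M$ and the inclusion ``$\subset$'' in the formula for $\cF^M$.

Let us prove the opposite inclusion. By considering $v^\pm$, it suffices to show that a non-negative $v\in\cF_{E_M}$ with $\nu_M(v\otimes v)<\infty$ belongs to $\cF^M$. For $\beta>0$ put
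\[
u:=\beta\hat V^{\alpha+\beta}v,\qquad I_\beta:=\beta(v-u,v)=\beta(v,v-\beta V^{\alpha+\beta}v)<\infty .
\]
By (F1) we have to bound $I_\beta$ uniformly in $\beta$. It follows from \eqref{ID} that
\begin{equation}\label{IB}
I_\beta=\cE_\alpha(u,v)+\nu_M(u\otimes v).
\end{equation}
On the other hand $\cE^M_\alpha(u,u)=\beta(v-u,u)\leq I_\beta$. Hence \eqref{TWO} and Lemma~\ref{OFF}(1) give
\begin{equation}\label{UB}
\|u\|_\alpha^2\leq2I_\beta,\qquad\nu_M(u\otimes u)\leq I_\beta .
\end{equation}

For non-negative functions $a,b$ and $z:=a-b$ we have the pointwise inequality
\begin{equation}\label{PW}
a\otimes b\leq a\otimes a+b\otimes b+z^+\otimes z^-.
\end{equation}
This is clear at $(x,y)$ if $z(x)\leq0$ or $z(y)\geq0$. Otherwise the right side exceeds the left side by $b(x)a(y)$. Take $a=\varepsilon u$ and $b=v/\varepsilon$ with $0<\varepsilon<1$. Then $z^-\in\cF_{E_M}$. Since $0\leq z^+\leq u$, Theorem~\ref{DOMT}(3) shows that $z^+\in\cF^M$. By Lemma~\ref{OFF}(2) and (F2),
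\[
\nu_M(z^+\otimes z^-)\leq K\|z\|_\alpha^2\leq2K\varepsilon^2\|u\|_\alpha^2+2K\varepsilon^{-2}\|v\|_\alpha^2 .
\]
Also $\cE_\alpha(u,v)\leq K\varepsilon^2\|u\|_\alpha^2+K\varepsilon^{-2}\|v\|_\alpha^2$. Combining these estimates with \eqref{IB}, \eqref{UB} and \eqref{PW}, we obtain
\[
I_\beta\leq(1+6K)\varepsilon^2I_\beta+\varepsilon^{-2}\big(\nu_M(v\otimes v)+3K\|v\|_\alpha^2\big).
\]
The choice $(1+6K)\varepsilon^2=1/2$ bounds $I_\beta$ uniformly. Thus $v\in\cF^M$.

It remains to prove quasi-regularity. Let $\{F_n\}$ be an $\cE$-nest of compact sets on each of which $\phi$ is continuous. We claim that the compact subsets
\[
K_n:=F_n\cap\{\phi\geq1/n\}
\]
of $E_M$ form an $\cE^M$-nest. The functions $u=V^\alpha f$ with $0\leq f\leq g_0$ span a dense subspace of $\cF^M$, so it suffices to approximate such a $u$. Choose $u_n\in\cF$ vanishing a.e.\ off $F_n$ with $u_n\to u$ in $\cF$, and put
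\[
v_n:=u_n^+\wedge(u-1/n)^+ .
\]
Since $u\leq\phi$, the function $v_n$ vanishes a.e.\ off $K_n$. The sequence $\{v_n\}$ is bounded in $\cF$ by (F2), and $0\leq v_n\leq u$. By the formula just proved it is bounded in $\cF^M$. As $v_n\to u$ in $L^2$, it converges to $u$ weakly in $\cF^M$. Closed subspaces are weakly closed, so the claim follows.

Every $\cE$-nest can be refined to a nest $\{F_n\}$ of the above kind. Therefore $\cE$-exceptional subsets of $E_M$ are $\cE^M$-exceptional, and $\cE$-q.c.\ functions are $\cE^M$-q.c.\ on $E_M$. This applies to all elements of $\cF^M$. By Lemma~\ref{POS} it also applies to $V^\beta f$ for bounded $f\in L^2$, so the association is proper. Finally let $\{e_j\}\subset\cF$ separate the points of $E$ outside an exceptional set. Then the functions $e_j^\pm\wedge k\phi$, $j,k\geq1$, belong to $\cF^M$ by Theorem~\ref{DOMT}(3), and they separate the points of $E_M$ outside that set. All three conditions of quasi-regularity in (F3) are verified.
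\end{proof}

The next corollary says exactly when the domain of \cite{LY} is the right one. It contains Theorems 4.4, 4.6 and 4.7 of that paper and shows that the threshold $1/4$ is not needed there.

\begin{corollary}\label{COR}
The space \eqref{OLDD} is always contained in $\cF^M$. The two spaces coincide if and only if
\[
\int(u(x)-u(y))^2\nu_M(dxdy)<\infty\quad\text{for all }u\in\cF^M .
\]
In particular they coincide if \eqref{OLDH} holds with some $c>0$.
\end{corollary}
\begin{proof}
The inclusion follows from $2|u(x)u(y)|\leq u(x)^2+u(y)^2$. For $u\in\cF^M$ the difference $u(x)^2+u(y)^2-(u(x)-u(y))^2=2u(x)u(y)$ is $\nu_M$-integrable, which gives the criterion.
\end{proof}

We close with two examples. The first shows that \eqref{OLDD} can fail even for a Markov chain with bounded generator and a strictly positive MF.

\begin{example}\label{COUNTER}
Let $E=\{1,2,\dots\}$ with the counting measure $m$, and put
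\[
J(x,y):=x^{-1}2^{-y}\quad(x\neq y),\qquad J(x,x):=0 .
\]
The matrix $J$ is substochastic. Its norm on $L^2(E,m)$ is less than one, since $\sum J(x,y)^2\leq\pi^2/18$. Let $X$ be the chain with generator $J-I$. Its form $\cE(u,v)=(u,v-Jv)$, $\cF=L^2(E,m)$, is a regular semi-Dirichlet form with parameter $0$.

Let $M_t:=2^{-N_t}$ for $t<\zeta$, where $N_t$ is the number of jumps up to time $t$. Then $X^M$ has generator $\frac12J-I$, so $\cF^M=L^2(E,m)$. By \eqref{NU}, $\nu_M(\{(x,y)\})=\frac12J(x,y)$, in agreement with \eqref{FK}. However
\[
\nu^2_M(\{y\})=2^{-y-1}\sum_{x\neq y}x^{-1}=\infty\quad\text{for every }y .
\]
Hence the space \eqref{OLDD} is $\{0\}$. By Corollary~\ref{COR}, the assumption \eqref{OLDH} fails for every $c>0$.
\end{example}

\begin{example}\label{SHARP}
Let $0\leq w'\leq w\in\cP_\kappa$ and $q:=dw'/dw\in[0,1]$. Let $X$ be the compound Poisson process on $\T$, possibly with killing, whose generator is
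\[
Lf(x)=\int f(x+s)\,w(ds)-f(x),
\]
and let $m$ be the Haar measure. The form of $X$ is a regular Dirichlet form. It is diagonal in the Fourier basis with symbol $1-\hat w(n)$, so it is $\kappa$-sectorial. For $t<\zeta$ put
\[
M_t:=e^{-(w-w')(\{0\})t}\prod_{s\leq t,\ X_s\neq X_{s-}}q(X_s-X_{s-}).
\]
The form of $X^M$ has symbol $1-\widehat{w'}(n)$. Given $\lambda<\Lambda(\kappa)$, we can choose $w$ and $w'$ with $1-\widehat{w'}(1)\notin\Sigma_\lambda$, and then $\cE^M$ is not $\lambda$-sectorial.

For the constant in \eqref{TWO}, take the chain on $\{1,2\}$ with unit jump rates and kill it at its first jump. Then $\cE(u,u)=(u(1)-u(2))^2$ and $\cE^M(u,u)=u(1)^2+u(2)^2$, so equality holds for $u=(1,-1)$. These examples concern $\gamma=0$. Multiplying the generators by a large constant shows that both constants are optimal for each $\gamma>0$ as well.
\end{example}

\appendix

\section{Semi-Dirichlet forms and multiplicative functionals}\label{FACTS}

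We call $(\cE,\cF)$ a \emph{closed form with parameter $\alpha_0$} if $\cE_{\alpha_0}$ is a coercive closed form in the sense of \cite{MR}. That is, $\cF$ is dense in $L^2$, $\cE_{\alpha_0}$ is non-negative, and for $\gamma>\alpha_0$ the form $\cE_\gamma$ is $\kappa$-sectorial for some $\kappa$ and its symmetric part makes $\cF$ a Hilbert space. It is a \emph{lower bounded semi-Dirichlet form} if its semigroup is sub-Markovian. The resolvent and co-resolvent satisfy
\[
\cE_\gamma(u,G_\gamma f)=\cE_\gamma(\hat G_\gamma f,u)=(f,u).
\]
For (F1) and (F2) refer to Chapter I of \cite{MR} and to \cite{O}. For (F3) and (F4) refer to \cite{MOR}, \cite{F} and \cite{O}. The case $\alpha_0>0$ reduces to $\alpha_0=0$ by passing to the $\alpha_0$-subprocess. For (F5) refer to Chapter III of \cite{BG} and Chapter VII of \cite{S2}.

\medskip\noindent(F1)
Let $\gamma\geq\alpha_0$. A function $u\in L^2$ belongs to $\cF$ if and only if $\beta(u,u-\beta G_{\gamma+\beta}u)$ is bounded as $\beta\to\infty$. In that case this quantity tends to $\cE_\gamma(u,u)$, and both $\beta G_{\gamma+\beta}u$ and $\beta\hat G_{\gamma+\beta}u$ tend to $u$ in $\cF$. Conversely, let $L$ generate a strongly continuous semigroup of norm at most $e^{\alpha_0t}$, and let $(u,(\alpha_0+1-L)v)$ be $\kappa$-sectorial on $D(L)$ for some $\kappa$. Then $(u,-Lv)$ extends to a closed form with parameter $\alpha_0$ which has this semigroup, and $D(L)$ is dense in its domain.

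\medskip\noindent(F2)
If the semigroup is positivity preserving and $u\in\cF$, then $|u|\in\cF$ and $\|\,|u|\,\|_\alpha\leq\|u\|_\alpha$. Hence $\|u^\pm\|_\alpha\leq\|u\|_\alpha$ and $\|u\wedge v\|_\alpha\leq\|u\|_\alpha+\|v\|_\alpha$. If the semigroup is sub-Markovian, $u\in\cF$ is non-negative and $c>0$, then $u\wedge c\in\cF$ and $\cE_\alpha((u-c)^+,u\wedge c)\geq0$. Hence $\|(u-c)^+\|_\alpha\leq K\|u\|_\alpha$.

\medskip\noindent(F3)
A \emph{nest} is an increasing sequence of closed sets $F_n$ such that the functions in $\cF$ vanishing a.e.\ off some $F_n$ are dense in $\cF$. The termwise intersection of two nests is a nest. A set is \emph{exceptional} if it misses all the sets of some nest, and ``q.e.'' means outside an exceptional set. A function is \emph{q.c.} if it is finite and continuous on each set of some nest.

The form is \emph{quasi-regular} if there is a nest of compact sets, a dense subset of $\cF$ has q.c.\ versions, and countably many q.c.\ elements of $\cF$ separate the points outside an exceptional set. Then every element of $\cF$ has a q.c.\ version, an a.e.\ inequality between q.c.\ functions holds q.e., and every convergent sequence in $\cF$ has a subsequence converging q.e. A q.c.\ function agrees q.e.\ with a Borel function, which we use tacitly.

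The process is \emph{properly associated} with the form if $U^\beta f$ is a q.c.\ version of $G_\beta f$ for $\beta>\alpha_0$ and bounded $f\in L^2$. The same then holds for all $f\in L^2$.

\medskip\noindent(F4)
Under Hypothesis~\ref{HYP} and $P^m$, the process $X$ has left limits in $E$ and is quasi-left-continuous before $\zeta$. For any nest $\{F_n\}$, $P^m$-a.s.\ for each $t<\zeta$ there is an $n$ such that $X_s$ and $X_{s-}$ lie in $F_n$ for all $s\leq t$. The exceptional sets are the $m$-polar sets. Consequently a finely continuous version of an element of $\cF$ is q.c. Indeed, it and the q.c.\ version are both right continuous along paths and agree at almost all times, so they differ only on an $m$-polar set.

\medskip\noindent(F5)
An MF is an adapted, decreasing, right continuous process $M$ with values in $[0,1]$ such that $M_{t+s}=M_t\cdot M_s\circ\theta_t$. We take $M_t=0$ for $t\geq\zeta$. It is \emph{exact} if $M_{t-t_n}\circ\theta_{t_n}\to M_t$ a.s.\ whenever $t>0$ and $t_n\downarrow0$. The subprocess $X^M$ is a right process on $E_M:=\{x:P^x(M_0=1)=1\}$ with
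\[
Q_tf(x)=E^x[M_tf(X_t)],\qquad V^\beta f=\int_0^\infty e^{-\beta t}Q_tf\,dt .
\]
Let $M$ be exact. Then $V^\beta f$ is a difference of bounded $\beta$-excessive functions for bounded $f$ and $\beta>0$, so it is finely continuous. For every stopping time $\tau$ we have $M_\tau=0$ a.s.\ on $\{X_\tau\notin E_M\}$. For $x\in E_M$ and $f\geq0$, Dynkin's formula reads
\[
U^\beta f(x)=V^\beta f(x)+E^x\int_{(0,\zeta)}e^{-\beta s}U^\beta f(X_s)\,d(-M_s).
\]

\section{Proof of Theorem~\ref{LAM}}\label{EST}

\subsection{Upper bounds}

We refine Lemma~\ref{FIN} by using other trigonometric majorants.

\begin{lemma}\label{CERT}
Let $b_1,b_2,b_3\geq0$, $\lambda>0$ and
\[
R(s):=\sum_{n=1}^3b_n\big(\kappa(1-\cos ns)-\sin ns\big).
\]
If for all $s$
\begin{equation}\label{C12}
R(s)\leq\lambda,\qquad R(s)+\sin s\leq\lambda(1-\cos s),
\end{equation}
then $\Lambda(\kappa)\leq\lambda$.
\end{lemma}
\begin{proof}
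By \eqref{C12}, the function
\[
\lambda-R(s)=\Big(\lambda-\kappa\sum b_n\Big)+\sum b_n(\kappa\cos ns+\sin ns)
\]
majorizes $(\lambda\cos s+\sin s)^+$. Its constant term is its mean, and hence is non-negative. By \eqref{PK} its integral against any $w\in\cP_\kappa$ is at most $\lambda$. This gives \eqref{GOAL} with the plus sign for $0\leq w'\leq w$. The minus sign follows by the reflection $s\mapsto-s$.
\end{proof}

In this subsection $t:=\cos s$ and $r:=1+t\in[0,2]$.

First let $\kappa\leq1/3$. Take $(b_1,b_2,b_3)=(\frac23,0,\frac19)$ and $\lambda=\frac43\kappa+\frac1{\sqrt3}$. Then
\[
\begin{aligned}
9R(s)&=\kappa(7-3t-4t^3)-(5+4t^2)\sin s,\\
9(R(s)+\sin s)&=(1-t)\big(\kappa(7+4t+4t^2)+4(1+t)\sin s\big).
\end{aligned}
\]
Put $p_1:=(5+4t^2)\sqrt{1-t^2}$ and $p_2:=4(1+t)\sqrt{1-t^2}$. Then \eqref{C12} follows from
\begin{equation}\label{P12}
3\sqrt3-p_1\geq-\kappa(5+3t+4t^3),\qquad3\sqrt3-p_2\geq\kappa(4t^2+4t-5).
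\end{equation}
Direct expansion gives
\[
27-p_1^2=(4t^2-1)^2(t^2+2),\qquad27-p_2^2=(2t-1)^2(4t^2+12t+11).
\]
Both expressions are non-negative, so $3\sqrt3-p_i\geq(27-p_i^2)/11\geq0$. The right side of the first inequality in \eqref{P12} can be positive only for $t<-5/6$. There it is at most $2/3$, while $27-p_1^2\geq8$. The right side of the second can be positive only for $t>1/2$. There it is at most $(2t-1)^2$, because $3(2t-1)^2-(4t^2+4t-5)=8(t-1)^2$, while $27-p_2^2\geq18(2t-1)^2$. Thus \eqref{P12} holds.

For larger $\kappa$ take $(b_1,b_2,b_3)=(\frac23-\eta,\frac16+\frac\eta2,0)$ with $0\leq\eta\leq\frac23$. Then
\begin{align}
R(s)&=\tfrac43\kappa-\tfrac13\kappa r^2-\tfrac13(1+r)\sin s+\eta(1-t)(\kappa t+\sin s),\label{R2}\\
R(s)+\sin s&=(1-t)\big(\kappa+(\tfrac13+\eta)(\kappa t+\sin s)\big).\notag
\end{align}
So the second condition in \eqref{C12} holds as soon as
\begin{equation}\label{L2}
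\lambda\geq\kappa+(\tfrac13+\eta)\sqrt{1+\kappa^2}.
\end{equation}

Let $\kappa\geq1/3$ and $\eta=0$. The right side of \eqref{L2} is at most $\frac43\kappa+\frac13$. Since $|\sin s|=\sqrt{r(2-r)}$ and $(1+r)^2(2-r)\leq4$, we get
\[
R(s)-\tfrac43\kappa\leq\tfrac13\sup_{r\geq0}(2\sqrt r-\kappa r^2)=(16\kappa)^{-1/3}\leq(3/16)^{1/3}<\tfrac1{\sqrt3}.
\]
Together with the case $\kappa\leq1/3$, this proves the upper bound in \eqref{AFF}.

Now let $\kappa\geq1$ and $\eta=\frac1{12}\kappa^{-4/3}$. The right side of \eqref{L2} is $\frac43\kappa+\frac1{12}\kappa^{-1/3}+O(\kappa^{-1})$. In \eqref{R2} we use $(1-t)t\leq3r-2$, $(1-t)\sin s\leq2$ and $|\sin s|\leq\sqrt{2r}$. With $r=\kappa^{-2/3}x$ this gives
\[
R(s)\leq\tfrac43\kappa-\tfrac16\kappa^{-1/3}+2\eta+\tfrac13\kappa^{-1/3}\Big[\sqrt{2x}-x^2+\kappa^{-2/3}\big(\tfrac34x+\sqrt2\,x^{3/2}\big)\Big].
\]
The bracket is negative for $x\geq9$. For $x\leq9$ it is at most $\frac34+O(\kappa^{-2/3})$, since $\sqrt{2x}-x^2\leq\frac34$. Hence $\sup R\leq\frac43\kappa+\frac1{12}\kappa^{-1/3}+O(\kappa^{-1})$, which proves the upper bound in \eqref{ASY}.

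\subsection{Lower bounds}

The measure $w=\frac12(\delta_{\pi/3}+\delta_{-\pi/3})$ belongs to $\cP_0$. For $w'=\frac12\delta_{\pi/3}$ we have $1-\widehat{w'}(1)=\frac34-\frac{\sqrt3}4i$. Hence $\Lambda(0)\geq1/\sqrt3$.

Let $\kappa>0$, $0\leq\rho<\pi/2$ and $t:=\cos\rho$, and put
\[
a:=(1+t)(t+\kappa^{-1}\sin\rho),\qquad b:=\kappa(1+t)^2+(2+t)\sin\rho .
\]
Consider the L\'evy process on $\T$ with generator
\[
Lf(x)=af''(x)-bf'(x)+f(x-\pi-\rho)-f(x).
\]
Its form has the symbol
\[
\Psi(n)=an^2+ibn+1-(-1)^ne^{-in\rho}.
\]
The constants $a$ and $b$ are chosen so that $\operatorname{Im}\Psi(n)=\kappa\operatorname{Re}\Psi(n)$ for $n=1,2$. Killing at the first jump gives a dominated semigroup with symbol $an^2+ibn+1$. So if $\Psi(n)\in\Sigma_\kappa$ also for all $n\geq3$, then Theorem~\ref{DOMT}(1), tested on $e^{ix}$, gives
\begin{equation}\label{LOW}
\Lambda(\kappa)\geq\frac b{1+a}=\frac43\kappa+\frac{(2-t)\sin\rho-\kappa(1-t)^2}{3(1+a)}.
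\end{equation}

For $\rho=0$ we have $a=2$ and $\operatorname{Im}\Psi(n)=4\kappa n\leq\kappa an^2$ for $n\geq3$. Then \eqref{LOW} is the lower bound in \eqref{AFF}.

For $\rho=\kappa^{-1/3}$ and $\kappa\to\infty$ we have $a=2+O(\rho^2)$ and $b/\kappa\to4$. Hence $|\operatorname{Im}\Psi(n)|\leq bn+1\leq\kappa an^2$ for all $n\geq3$ once $\kappa$ is large. The numerator of the last fraction in \eqref{LOW} is $\frac34\rho+O(\rho^3)$ and its denominator is $9+O(\rho^2)$. This is the lower bound in \eqref{ASY}, and Theorem~\ref{LAM} is proved. \qed

\end{document}
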